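\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\sE}{\mathsf E}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of the CLTs for the SK energy]{A Short Proof of the Central Limit Theorems for the Energy Density in the Sherrington--Kirkpatrick Model}
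\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the central limit theorems of Chatterjee and Crawford for the energy of the Sherrington--Kirkpatrick model in an external field. The energy and the magnetization interact with the overlap array only through its row sums, and these obey a scalar cavity equation which can always be solved. This removes the invertibility hypothesis of the original theorem, weakens its sixth moment hypothesis to a second moment bound, and gives the variances in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A macroscopic observable of a mean field spin glass fluctuates for two reasons: the spins are random, and so is the Gibbs measure from which they are drawn. This paper concerns the energy of the Sherrington--Kirkpatrick model \cite{SK} at high temperature. In an external field the two effects are of the same order.

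Fix $\beta\ge0$ and $h\in\R$, and let $(g_{ij})_{i<j}$ be independent standard Gaussians. For $\sigma\in\{-1,1\}^N$ put
\[
E_N(\sigma)=\frac1{\sqrt N}\sum_{1\le i<j\le N}g_{ij}\sigma_i\sigma_j,
\qquad
M_N(\sigma)=\frac1N\sum_{i=1}^N\sigma_i .
\]
The Gibbs measure gives $\sigma$ a weight proportional to $\exp(\beta E_N(\sigma)+hNM_N(\sigma))$. Independent samples $\sigma^1,\sigma^2,\dots$ from it are called replicas, and their overlaps are
\[
R_{ab}=\frac1N\sum_{i=1}^N\sigma^a_i\sigma^b_i .
\]
High temperature will mean that $R_{12}$ concentrates around a constant $q$.

For $h=0$ and $\beta<1$, a quenched central limit theorem for the energy is due to Comets and Neveu \cite{CN}. In a field and at small $\beta$, Gaussian limits were found for the overlaps by Talagrand \cite{T} and by Guerra and Toninelli \cite{GT}, and for linear functions of the spins by Panchenko \cite{P} and by Fang, Xie and Zhao \cite{FXZ}. The energy in a field was treated by Chatterjee and Crawford \cite{CC}, whose proof is the only one we know of. Their main result is as follows.

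\begin{proposition}[Theorem 1.5 of \cite{CC}]\label{P:CC}
Assume that $\E\langle(R_{12}-q)^6\rangle\le CN^{-3}$. Assume also that $I-\beta^2\mathfrak A$ is invertible, where $\mathfrak A$ is the matrix, of order $\binom{n+2}2$, of the cavity equations for $n$ replicas. Then conclusions \textup{(1)--(3)} of Theorem \ref{T:full} below hold for $w=(1,1)$, with suitable variances.
\end{proposition}

We prove this again, without using any result of \cite{CC}. We keep their plan of deriving a Stein equation for several replicas from Gaussian integration by parts and the cavity method. Two observations shorten the argument.

First, there is no need to solve for the individual overlaps. Only the row sums $\sum_{b\ne a}(R_{ab}-q)$ occur, taken ``over zero replicas'' in an elementary sense explained in Section \ref{S:prelim}. They satisfy a closed equation, which is solved by dividing by a single number $\Delta$, and $\Delta$ is positive whenever $q>0$. Thus $\mathfrak A$ disappears, together with the hypothesis on it.

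Second, no quenched Stein equation is needed. The Gibbs mean of the energy is close to its average over many replicas, so the quenched statements can be read off from the joint law of finitely many replicas.

The tools themselves are old. The cavity interpolation is Talagrand's \cite{T}. Sums over replicas were evaluated at zero replicas, rigorously, by Aizenman and Contucci \cite[Section 6]{AC}. The splitting of overlap fluctuations into modes goes back to de Almeida and Thouless \cite{AT} and underlies \cite{GT,T}; in that language, row sums do not see the replicon mode. The inequality $\Delta>0$ comes from the computation behind the Guerra--Lata{\l}a uniqueness theorem \cite[Proposition 1.3.8]{T}. The last step uses Hoeffding's device of two conditionally independent copies \cite{H}.

The rest of this section fixes notation and states the results. Section \ref{S:prelim} introduces sums over zero replicas and states two lemmas. Section \ref{S:stein} derives the Stein equation, and Section \ref{S:full} deduces the limit theorems. The lemmas are proved in Section \ref{S:lemmata}.

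\subsection{Notations}\label{S:notation}
We write $\langle\cdot\rangle$ for the Gibbs average over all replicas and $\nu=\E\langle\cdot\rangle$ for the quenched average. Let $z$ be a standard Gaussian, independent of the couplings. Fix a solution $q\in[0,1)$ of
\[
q=\E\tanh^2Y,\qquad Y=h+\beta\sqrt q\,z,
\]
and put $q_k=\E\tanh^kY$. The normalized observables are
\[
\EE_a=\frac{E_N(\sigma^a)}{\sqrt N}-\frac{\beta\sqrt N}2(1-q^2),\qquad
\MM_a=\sqrt N\,(M_N(\sigma^a)-q_1),\qquad
\RR_{ab}=\sqrt N\,(R_{ab}-q).
\]
Let $X_a=(\EE_a,\MM_a)$ and, for a fixed number $n$ of replicas, $X=(X_1,\dots,X_n)\in\R^{2n}$.

A \emph{test function} with parameters $L,p\ge0$ is a $C^1$ function $\Phi:\R^{2n}\to\R$ such that
\[
|\Phi(x)|+|\nabla\Phi(x)|\le L(1+|x|)^p,\qquad
|\nabla\Phi(x)-\nabla\Phi(x')|\le L(1+|x|+|x'|)^p|x-x'| .
\]
Its derivatives in the slots of $\EE_a$ and $\MM_a$ are $\partial^e_a\Phi$ and $\partial^m_a\Phi$, and $\nabla_a=(\partial_a^e,\partial_a^m)$. We write $A\approx B$ if $|A-B|\le C\eta$, where
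\begin{equation}\label{E:eta}
\eta=\frac L{\sqrt N}\,\max_{a\ne b}\ \nu\bigl((1+\RR_{ab}^2)(1+|X|)^p\bigr).
\end{equation}
Constants $C$ may depend on $\beta,h,q,n,p$, but not on $N$ or otherwise on $\Phi$.

Finally, $\mathcal W_1(U,U')$ is the supremum of $|\E\varphi(U)-\E\varphi(U')|$ over $1$-Lipschitz functions $\varphi$, and $\rho$ is the L\'evy distance between laws on $\R$.

\subsection{Results}
The variances are built from the constants
\[
\kappa=1-4q+3q_4,\quad \zeta=2q+q^2-3q_4,\quad \mu=q_1-q_3,\quad \gamma=q_1+qq_1-2q_3,\quad \Delta=1-\beta^2\kappa .
\]
Define the symmetric matrices
\begin{align*}
\Gamma&=\begin{pmatrix}\frac12(1-q^2)&0\\0&1-q\end{pmatrix}
-\frac2\Delta\begin{pmatrix}\beta^2q^2\kappa&\beta q\mu\\ \beta q\mu&\beta^2\mu^2\end{pmatrix},\\
D&=\begin{pmatrix}\frac12q^2&0\\0&q-q_1^2\end{pmatrix}
+\frac1\Delta\begin{pmatrix}\beta^2q^2\kappa&\beta q\gamma\\ \beta q\gamma&\beta^2\mu(2\gamma-\mu)\end{pmatrix}
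-\frac\zeta{\Delta^2}\begin{pmatrix}\beta^2q^2&\beta^3q\mu\\ \beta^3q\mu&\beta^4\mu^2\end{pmatrix}.
\end{align*}
If $q>0$, then $\Delta>0$ by Lemma \ref{L:slope}. If $q=0$, then $Y=0$ and $q_1=\mu=\gamma=0$, and the terms containing $\Delta$ are read as zero.

\begin{theorem}\label{T:full}
Assume that
\begin{equation}\label{E:hyp}
\sup_N\ N\,\nu\bigl((R_{12}-q)^2\bigr)<\infty .
\end{equation}
Fix $w\in\R^2\setminus\{0\}$ and let $\HH=w\cdot X_1$. Then $\sigma_Q^2=w\cdot\Gamma w$ and $\sigma_D^2=w\cdot Dw$ are nonnegative, $\sigma_A^2=\sigma_Q^2+\sigma_D^2$ is positive, and the following hold.
\begin{enumerate}
\item Under $\nu$ we have $\mathcal W_1(\HH,\sigma_Az)\le CN^{-1/2}$, where $C$ depends only on $\beta,h,q,w$ and the supremum in \eqref{E:hyp}.
\item The L\'evy distance between the law of $\HH-\langle\HH\rangle$ under the Gibbs measure and the law of $\sigma_Qz$ tends to $0$ in probability.
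\item As a function of the couplings, $\langle\HH\rangle$ satisfies $\rho\bigl(\langle\HH\rangle,\sqrt{\sigma_A^2-\sigma_Q^2}\,z\bigr)\to0$.
\end{enumerate}
\end{theorem}

The hypotheses of Proposition \ref{P:CC} imply \eqref{E:hyp}. Since $w$ and $h$ are arbitrary, every convention for the field term of the Hamiltonian is covered. Theorem \ref{T:full} rests on the following Stein equation, which holds for all values of the parameters; concentration of the overlap serves only to make $\eta$ small.

\begin{theorem}\label{T:stein}
For every $n$, every test function $\Phi$ and every $a\le n$,
\[
\nu\bigl(X_a\Phi(X)\bigr)\approx\Gamma\,\nu\bigl(\nabla_a\Phi(X)\bigr)+D\sum_{b\le n}\nu\bigl(\nabla_b\Phi(X)\bigr).
\]
\end{theorem}

\begin{remark}
This contains Theorem 1.6 of \cite{CC}. There $\Phi=GF$, where $G$ is a polynomial of degree $p$ and $F$ is bounded with a Lipschitz gradient. Such a $\Phi$ is a test function with $L=C_G(\|F\|_\infty+\|\nabla F\|_\infty+\Lip\nabla F)$. If $\nu(\RR_{12}^4)$ is bounded, as it is in \cite{CC}, the Cauchy--Schwarz inequality gives
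\[
\eta\le CLN^{-1/2}\,\nu\bigl((1+|X|)^{2p}\bigr)^{1/2},
\]
which is the error term of that theorem. Its covariance matrix has the blocks $\one_{a=b}\Gamma+D$, and is positive semidefinite by Theorem \ref{T:full}. Taking $\Phi$ linear and using \eqref{E:L2} below, we see that this matrix is the limit of $\nu(XX^{\mathsf T})$. In particular $\sigma_Q^2=\lim\nu((\HH-\langle\HH\rangle)^2)$, which is the definition of $\sigma_Q^2$ in \cite{CC}.
\end{remark}

\begin{remark}
As a check, for $h\ne0$ the matrix $\Gamma$ is the Jacobian of $(\frac\beta2(1-q^2),q_1)$ with respect to $(\beta,h)$, that is, the Hessian of the replica symmetric free energy. For $w=(1,0)$ we get $\sigma_A^2=\frac12-\beta^2q^2(\kappa\Delta+\zeta)/\Delta^2$. This is also what the computation in \cite[Section 3]{CC} yields, although the formula printed in the arXiv version has $+\beta^2q$ in place of $-\beta^2q^2$.
\end{remark}

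In a recent preprint, Kusuoka and Nakajima \cite[Theorem 1.1]{KN} prove \eqref{E:hyp} whenever $\beta,h>0$ and $\beta^2\E\sech^4Y<1$. Their theorem is used only for the following consequence.

\begin{corollary}
The conclusions of Theorem \ref{T:full} hold in the whole strict de Almeida--Thouless region $\{\beta>0,\ h>0,\ \beta^2\E\sech^4Y<1\}$.
\end{corollary}

\section{Preliminaries}\label{S:prelim}

Let $(A_{a_1\dots a_j})$ be an array of numbers indexed by replica labels. Suppose that, for some $k$, it is invariant under permutations of the labels larger than $k$. For $m\ge k$, the sum of the entries with $a_1,\dots,a_j\le m$ is a polynomial in $m$. We write $\sum^*$ for the value of this polynomial at $m=0$. For one index,
\[
\ssum_aA_a=\sum_{a\le k}A_a-kA_{k+1}.
\]
In general $\sum^*$ is a fixed linear combination of the entries with labels at most $k+j$, so it preserves the relation $\approx$. It is the ordinary sum when only finitely many entries are nonzero. For a finite set $I$,
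\begin{equation}\label{E:count}
\ssum_a1=0,\qquad \ssum_{a\notin I}1=-|I| .
\end{equation}
A multiple starred sum can be evaluated one index at a time, in any order. Indeed, if $P_a(m)$ is the sum over the indices other than $a$, the full sum is $\sum_{a\le k}P_a(m)+(m-k)P_{k+1}(m)$, and we may put $m=0$.

These sums arise from differentiating Gibbs averages. If the weights are proportional to $e^{H_\theta(\sigma)}$ and $U$ depends on finitely many replicas, the quotient rule reads
\begin{equation}\label{E:quot}
\partial_\theta\langle U\rangle=\langle\partial_\theta U\rangle+\ssum_a\bigl\langle U\,\partial_\theta H_\theta(\sigma^a)\bigr\rangle .
\end{equation}
Gaussian integration by parts therefore takes the form
\begin{equation}\label{E:ibp}
\nu(g_{ij}U)=\nu\Bigl(\frac{\partial U}{\partial g_{ij}}\Bigr)+\frac\beta{\sqrt N}\ssum_a\nu(\sigma_i^a\sigma_j^aU).
\end{equation}

Fix a test function $\Phi$ and abbreviate
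\begin{gather*}
[U]=\nu(U\Phi(X)),\qquad u_a=\nu(\partial^e_a\Phi(X)),\qquad v_a=\nu(\partial^m_a\Phi(X)),\\
J_{ab}=\beta^2[\RR_{ab}]+\beta q(u_a+u_b)\qquad(a\ne b),
\end{gather*}
with $u_a=v_a=0$ for $a>n$. Under $\nu$, let $\eps_a=\sigma_N^a$ be the last spin of replica $a$. Let $\sE$ denote expectation in the one-site model, in which $\eps_1,\eps_2,\dots$ are signs that, given $Y$, are independent with mean $\tanh Y$. Under $\sE$, a product of $k$ distinct signs has mean $q_k$.

\begin{lemma}\label{L:cavity}
Let $\phi$ be a function of finitely many $\eps_a$ with $\sE\phi=0$. Then, with a constant that may depend on $\phi$,
\[
\sqrt N\,[\phi]\approx\frac12\ssum_{c\ne d}\sE(\phi\,\eps_c\eps_d)\,J_{cd}+\sum_{c\le n}\sE(\phi\,\eps_c)\,v_c .
\]
\end{lemma}

\begin{lemma}\label{L:slope}
If $q>0$, then $\Delta>0$.
\end{lemma}

Both lemmas are proved in Section \ref{S:lemmata}.

\section{The Quenched Average Stein Equation}\label{S:stein}

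In this section we prove Theorem \ref{T:stein}. A bar denotes a starred sum over one label, so that $\bar u=\sum_{a\le n}u_a$. The unknowns are the row sums
\begin{equation}\label{E:rows}
S_a=\ssum_{b\ne a}[\RR_{ab}],\qquad
J_a=\ssum_{b\ne a}J_{ab}=\beta^2S_a+\beta q(\bar u-2u_a),
\end{equation}
where the last equality follows from \eqref{E:count}. Summing over $a$ gives $\bar J=\beta^2\bar S-2\beta q\bar u$. Note also that $\frac12\sum^*_{c\ne d}\one_{a\in\{c,d\}}J_{cd}=J_a$.

\smallskip\noindent\emph{The energy.}
Apply \eqref{E:ibp} to each coupling, and use $\sum_{i<j}\sigma_i^a\sigma_j^a\sigma_i^b\sigma_j^b=\frac12(N^2R_{ab}^2-N)$:
\[
\Bigl[\frac{E_N(\sigma^a)}{\sqrt N}\Bigr]
=\frac12\sum_{b\le n}\nu\Bigl(\bigl(R_{ab}^2-\tfrac1N\bigr)\partial_b^e\Phi(X)\Bigr)
+\frac{\beta\sqrt N}2\ssum_b\bigl[R_{ab}^2-\tfrac1N\bigr].
\]
By \eqref{E:count} we may replace $\frac1N$ by $q^2$ in the starred sum. Its term $b=a$ then becomes the centering of $\EE_a$. For $b\ne a$ we have $\sqrt N(R_{ab}^2-q^2)=2q\RR_{ab}+N^{-1/2}\RR_{ab}^2$. Using this in both sums, we obtain
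\begin{equation}\label{E:E}
[\EE_a]\approx\beta qS_a+\tfrac12(1-q^2)u_a+\tfrac12q^2\bar u .
\end{equation}

\smallskip\noindent\emph{The magnetization.}
By symmetry between sites, $[\MM_a]=\sqrt N[\phi]$ with $\phi=\eps_a-q_1$. For $c\ne d$,
\[
\sE(\phi\,\eps_c\eps_d)=\mu-\gamma+\mu\one_{a\in\{c,d\}},\qquad
\sE(\phi\,\eps_c)=q-q_1^2+(1-q)\one_{c=a}.
\]
Hence Lemma \ref{L:cavity} gives
\begin{equation}\label{E:M}
[\MM_a]\approx\mu J_a+\tfrac12(\mu-\gamma)\bar J+(1-q)v_a+(q-q_1^2)\bar v .
\end{equation}
If $q=0$, then \eqref{E:E} and \eqref{E:M} already prove the theorem. So let $q>0$.

\smallskip\noindent\emph{The row sums.}
For any $a\ne b$, symmetry between sites gives $[\RR_{ab}]=\sqrt N[\phi_{ab}]$ with $\phi_{ab}=\eps_a\eps_b-q$. We apply Lemma \ref{L:cavity} and sum over $b\ne a$. The coefficient $\sE(\phi_{ab}\eps_c\eps_d)$ equals $1-q^2$, $q-q^2$ or $q_4-q^2$ according as $\{a,b\}$ and $\{c,d\}$ share two, one or no labels. Likewise $\sE(\phi_{ab}\eps_c)$ equals $q_1-qq_1$ if $c\in\{a,b\}$, and $q_3-qq_1$ otherwise. By \eqref{E:count},
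\begin{align*}
\ssum_{b\ne a}\sE(\phi_{ab}\eps_c\eps_d)&=
\begin{cases}
(1-q^2)-2(q-q^2)=\zeta+\kappa,& a\in\{c,d\},\\
2(q-q^2)-3(q_4-q^2)=\zeta,& a\notin\{c,d\},
\end{cases}\\
\ssum_{b\ne a}\sE(\phi_{ab}\eps_c)&=
\begin{cases}
-(q_1-qq_1)=\gamma-2\mu,& c=a,\\
(q_1-qq_1)-2(q_3-qq_1)=\gamma,& c\ne a.
\end{cases}
\end{align*}
Therefore, for every $a\le n+1$,
\begin{equation}\label{E:S}
S_a\approx\kappa J_a+\tfrac12\zeta\bar J-2\mu v_a+\gamma\bar v .
\end{equation}

This is the closed equation announced in the introduction. Take its starred sum over $a$. The terms which do not depend on $a$ drop out, leaving $\bar S\approx\kappa\bar J-2\mu\bar v$. Since $\bar J=\beta^2\bar S-2\beta q\bar u$, this gives
\[
\Delta\bar J\approx-2\beta q\bar u-2\beta^2\mu\bar v .
\]
Combining \eqref{E:S} with \eqref{E:rows} gives
\begin{align*}
\Delta S_a&\approx\beta q\kappa(\bar u-2u_a)+\gamma\bar v-2\mu v_a+\tfrac12\zeta\bar J,\\
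\Delta J_a&\approx\beta q(\bar u-2u_a)+\beta^2\bigl(\gamma\bar v-2\mu v_a+\tfrac12\zeta\bar J\bigr).
\end{align*}
By Lemma \ref{L:slope} we may divide by $\Delta$ and substitute into \eqref{E:E} and \eqref{E:M}. The coefficients of $(u_a,v_a)$ form the matrix $\Gamma$, and those of $(\bar u,\bar v)$ form $D$. This proves Theorem \ref{T:stein}.\qed

\section{Proof of Theorem \ref{T:full}}\label{S:full}

Constants may now also depend on $w$ and on the supremum in \eqref{E:hyp}. We begin with two consequences of Theorem \ref{T:stein}.

Take $n=1$ and let $\Phi$ be either coordinate function, so that $p=1$. Since $|\RR_{ab}|\le2\sqrt N$, we have $N^{-1/2}(1+\RR_{ab}^2)\le1+2|\RR_{ab}|$. By \eqref{E:hyp} and the Cauchy--Schwarz inequality, $\eta\le C+C\nu(|X_1|^2)^{1/2}$. Theorem \ref{T:stein} then gives $\nu(|X_1|^2)\le C+C\nu(|X_1|^2)^{1/2}$, and so
\begin{equation}\label{E:L2}
\nu(|X_1|^2)\le C .
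\end{equation}

Next fix $t\in\R^n$, and put
\[
\HH_a=w\cdot X_a,\qquad T=\sum_{a\le n}t_a\HH_a,\qquad B(t)=\sigma_Q^2\sum_{a\le n}t_a^2+\sigma_D^2\Bigl(\sum_{a\le n}t_a\Bigr)^2 .
\]
Let $\|f\|=\|f\|_\infty+\|f'\|_\infty+\Lip f'$. Theorem \ref{T:stein}, with $\Phi(X)=f(T)$ and $p=0$, gives
\begin{equation}\label{E:1d}
\bigl|\nu(Tf(T))-B(t)\,\nu(f'(T))\bigr|\le C_t\|f\|N^{-1/2}.
\end{equation}
Apply this to the real and imaginary parts of $f(x)=e^{\ii sx}$. The function $\chi(s)=\nu(e^{\ii sT})$ then satisfies $\chi'(s)=-sB(t)\chi(s)+O(N^{-1/2})$ uniformly on $[0,1]$. Since $\chi(0)=1$,
\begin{equation}\label{E:cf}
\lim_{N\to\infty}\nu(e^{\ii T})=e^{-B(t)/2}.
\end{equation}
In particular $B\ge0$. The choice $t=(1,-1)$ shows that $\sigma_Q^2\ge0$, and the choice $t_a=1/n$ with $n\to\infty$ shows that $\sigma_D^2\ge0$.

\begin{proof}[Proof of Theorem \ref{T:full} \textup{(1)}]
Suppose that $\sigma_A=0$. Then $\HH\to0$ in probability under $\nu$, by \eqref{E:cf}. Take $n=1$ and $\Phi(X)=\sin\HH$. By \eqref{E:hyp} and \eqref{E:L2}, the quantities $[\EE_1]$, $[\MM_1]$, $[\RR_{ab}]$ and $\eta$ tend to $0$, while $(u_1,v_1)\to w$. So \eqref{E:E} forces $w_1=0$, and then \eqref{E:M} forces $(1-q_1^2)w_2=0$. This contradicts $w\ne0$, so $\sigma_A>0$.

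We now use Stein's classical bound \cite[Lemma 2.4]{CGS}, rescaled to variance $\sigma_A^2$: for every $1$-Lipschitz $\varphi$, the equation
\[
\sigma_A^2f'(x)-xf(x)=\varphi(x)-\E\varphi(\sigma_Az)
\]
has a solution with $\|f\|\le C(\sigma_A)$. Inserting this $f$ in \eqref{E:1d}, with $n=1$ and $t_1=1$, proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:full} \textup{(2)} and \textup{(3)}]
Let $\LL_a=\HH_a-\langle\HH\rangle$ and $A_k=k^{-1}(\HH_3+\dots+\HH_{k+2})$. Replicas are independent given the couplings, so \eqref{E:L2} gives $\nu((A_k-\langle\HH\rangle)^2)\le C/k$, uniformly in $N$. For fixed $r,s_1,s_2\in\R$, apply \eqref{E:cf} to
\[
T=s_1(\HH_1-A_k)+s_2(\HH_2-A_k)+rA_k,
\]
for which $B=\sigma_Q^2\bigl(s_1^2+s_2^2+(r-s_1-s_2)^2/k\bigr)+\sigma_D^2r^2$. Letting $N\to\infty$ and then $k\to\infty$, we find that
\[
\nu\bigl(e^{\ii(s_1\LL_1+s_2\LL_2+r\langle\HH\rangle)}\bigr)\longrightarrow
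\exp\bigl(-\tfrac12\sigma_Q^2(s_1^2+s_2^2)-\tfrac12\sigma_D^2r^2\bigr).
\]
Thus $(\LL_1,\LL_2,\langle\HH\rangle)$ converges in law under $\nu$ to three independent centered Gaussians, with variances $\sigma_Q^2,\sigma_Q^2,\sigma_D^2$. The third coordinate gives (3).

For (2), let $F_N(x)=\langle\one_{\LL_1\le x}\rangle$, and let $F$ be the distribution function of $\sigma_Qz$. At every continuity point $x$ of $F$,
\[
\E F_N(x)\to F(x),\qquad \E F_N(x)^2=\nu(\LL_1\le x,\ \LL_2\le x)\to F(x)^2 .
\]
Hence $F_N(x)\to F(x)$ in probability. By monotonicity, the L\'evy distance is at most $\epsilon$ as soon as $|F_N-F|\le\epsilon/2$ on a suitable finite set of continuity points, which depends only on $F$ and $\epsilon$. This proves (2).
\end{proof}

\section{Proofs of Lemmata}\label{S:lemmata}

\begin{proof}[Proof of Lemma \ref{L:cavity}]
Write $\sigma=(\tau,\eps)$ with $\tau\in\{-1,1\}^{N-1}$, and let $\ell(\tau)=N^{-1/2}\sum_{i<N}g_{iN}\tau_i$ and $\ell_a=\ell(\tau^a)$. Call a variable \emph{inner} if it depends only on finitely many $\tau^a$ and on the $g_{ij}$ with $i<j<N$. The relations
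\[
X=X^-+N^{-1/2}\xi,\qquad \xi=(\eps_a\ell_a,\eps_a)_{a\le n},\qquad R_{ab}=R_{ab}^-+\eps_a\eps_b/N
\]
define inner variables $X^-$ and $R_{ab}^-$. Put $\RR^-_{ab}=\sqrt N(R_{ab}^--q)$.

For $0\le t\le1$, define $\nu_t$ by replacing $\ell$ in the Gibbs weight with $\ell^t=\sqrt t\,\ell+\sqrt{(1-t)q}\,z$. Then $\nu_1=\nu$. Under $\nu_0$ the last spins follow the one-site model and are independent of all inner variables.

\smallskip\noindent\emph{Step 1: the size of the errors.}
Let $\langle\cdot\rangle_-$ be the Gibbs average over $\tau$ with all terms involving site $N$ removed. If $V\ge0$ is inner and depends on $k$ replicas, summing over the last spins gives
\[
\nu_t(V)=\E\,\frac{\bigl\langle V\prod_{a\le k}Z(\tau^a)\bigr\rangle_-}{\langle Z\rangle_-^k},
\qquad Z(\tau)=\cosh(h+\beta\ell^t(\tau))\ge1 .
\]
Each $\ell^t(\tau)$ is a centered Gaussian of variance at most $1$, and the process $\ell^t$ is independent of the inner couplings. We integrate over $\ell^t$ first. Dropping the denominator gives $\nu_t(V)\le C\,\E\langle V\rangle_-$, and in the same way $\nu(V|\xi|^r)\le C\,\E\langle V\rangle_-$ for any fixed $r\ge0$. Dropping the product instead, and applying Jensen's inequality to $x\mapsto x^{-k}$, gives $\E\langle V\rangle_-\le C\nu(V)$. Hence, uniformly in $t$,
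\begin{equation}\label{E:dom}
\nu_t(V)+\nu\bigl(V(1+|\xi|)^r\bigr)\le C\nu(V).
\end{equation}

For $a\ne b$ let $V_{ab}=(1+(\RR_{ab}^-)^2)(1+|X^-|)^p$. We have $|\RR^-_{ab}-\RR_{ab}|\le1$ and $(1+|X^-|)^p\le C(1+|X|)^p+C|\xi|^p$. Together with \eqref{E:dom} for $V=1+(\RR^-_{ab})^2$, these give $LN^{-1/2}\nu(V_{ab})\le C\eta$. Applying \eqref{E:dom} once more,
\begin{equation}\label{E:err}
LN^{-1/2}\,\nu_t(V_{ab})\approx0,\qquad LN^{-1/2}\,\nu\bigl(V_{ab}(1+|\xi|)^r\bigr)\approx0 .
\end{equation}
Every error below is bounded by a fixed number of such terms.

\smallskip\noindent\emph{Step 2: decoupling.}
Let $U$ be an inner variable of polynomial growth in the couplings, multiplied by a function of finitely many last spins. Differentiate $\nu_t(U)$ by \eqref{E:quot}. Then integrate by parts in the $g_{iN}$ and $z$, again using \eqref{E:quot}. For fixed $\tau^a,\tau^b$, the covariance of $\partial_t\ell^t(\tau^a)$ and $\ell^t(\tau^b)$ is $\frac12(R^-_{ab}-q)$, so for $0<t<1$
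\begin{equation}\label{E:der}
\frac d{dt}\nu_t(U)=\frac{\beta^2}2\ssum_{a,b}\nu_t\bigl(\eps_a\eps_b(R_{ab}^--q)U\bigr)
=\frac{\beta^2}{2\sqrt N}\ssum_{a\ne b}\nu_t(\eps_a\eps_b\RR_{ab}^-U).
\end{equation}
The diagonal terms are all equal, and so they contribute nothing by \eqref{E:count}.

Now let $\psi$ be a fixed function of finitely many last spins. Let $K$ be either $\RR_{cd}\Phi(X)$ or a first partial derivative of $\Phi$ at $X$, and let $K^-$ be the same expression with $\RR^-_{cd}$ and $X^-$. The bounds on $\Phi$ and \eqref{E:err} give $\nu(K^-)\approx\nu(K)$. They also give $\frac d{dt}\nu_t(\psi K^-)\approx0$, by \eqref{E:der} and $2|\RR^-_{ab}\RR^-_{cd}|\le(\RR^-_{ab})^2+(\RR^-_{cd})^2$. Using this both for $\psi$ and for the constant $1$, we get, uniformly in $t$,
\begin{equation}\label{E:dec}
\nu_t(\psi K^-)\approx\nu_0(\psi K^-)=\sE(\psi)\,\nu_0(K^-)\approx\sE(\psi)\,\nu(K).
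\end{equation}

\smallskip\noindent\emph{Step 3: the expansion.}
The remainder in the first order Taylor expansion of $\Phi(X)$ about $X^-$ is at most $CLN^{-1}(1+|X^-|)^p(1+|\xi|)^{p+2}$. Therefore
\[
\sqrt N[\phi]\approx\sqrt N\,\nu\bigl(\phi\,\Phi(X^-)\bigr)
+\sum_{c\le n}\nu\bigl(\phi\,\eps_c\ell_c\,\partial^e_c\Phi(X^-)\bigr)
+\sum_{c\le n}\nu\bigl(\phi\,\eps_c\,\partial_c^m\Phi(X^-)\bigr).
\]
By \eqref{E:dec}, the last sum is $\approx\sum_{c\le n}\sE(\phi\,\eps_c)v_c$.

Since $\sE\phi=0$, we have $\nu_0(\phi\,\Phi(X^-))=0$. By \eqref{E:der} and \eqref{E:dec}, the first term is
\[
\frac{\beta^2}2\int_0^1\ssum_{c\ne d}\nu_t\bigl(\phi\,\eps_c\eps_d\,\RR^-_{cd}\Phi(X^-)\bigr)\,dt
\approx\frac{\beta^2}2\ssum_{c\ne d}\sE(\phi\,\eps_c\eps_d)[\RR_{cd}].
\]

For the middle sum, apply \eqref{E:ibp} to the couplings $g_{iN}$, on which $X^-$ does not depend:
\[
\nu\bigl(\phi\,\eps_c\ell_c\,\partial^e_c\Phi(X^-)\bigr)
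=\beta\ssum_d\nu\bigl(\phi\,\eps_c\eps_dR^-_{cd}\,\partial_c^e\Phi(X^-)\bigr)
\approx\beta q\ssum_{d\ne c}\sE(\phi\,\eps_c\eps_d)\,u_c .
\]
Here the term $d=c$ is $\approx0$ by \eqref{E:dec}, because $R^-_{cc}$ is constant and $\sE\phi=0$. In the other terms we replaced $R_{cd}^-$ by $q$, at a cost covered by \eqref{E:err}, and then used \eqref{E:dec}. Summing over $c$ and symmetrizing in $c$ and $d$ gives $\frac12\beta q\sum^*_{c\ne d}\sE(\phi\,\eps_c\eps_d)(u_c+u_d)$. The three contributions add up to the stated formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:slope}]
Let $\vartheta(y)=\tanh y\,\sech^2y$. Then $\vartheta'=1-4\tanh^2+3\tanh^4$, so $\kappa=\E\vartheta'(Y)$. Gaussian integration by parts gives
\[
\beta^2q\kappa=\E\bigl(Y\vartheta(Y)\bigr)-h\,\E\vartheta(Y).
\]
The function $\vartheta$ is odd and positive on $(0,\infty)$, and $Y$ is Gaussian with mean $h$, so $h\,\E\vartheta(Y)\ge0$. For $y\ne0$ we have $|y|<|\sinh y\cosh y|$, that is, $y\vartheta(y)<\tanh^2y$. Since $q>0$, the variable $Y$ is not almost surely zero. Hence $\beta^2q\kappa<\E\tanh^2Y=q$, which says that $\Delta>0$.
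\end{proof}

\end{document}
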